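\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\tilde{O}}
\newcommand{\nnz}{\mathrm{nnz}}
\newcommand{\MM}{\mathrm{MM}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Proof of Subquadratic Kronecker Regression\\ by Averaging Grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kronecker regression is least squares with a design matrix
$K=A^{(1)}\otimes\cdots\otimes A^{(N)}$. Fahrbach, Fu and Ghadiri showed that a
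$(1+\eps)$-approximation can be found in time subquadratic in the number $R$ of
columns of $K$, with no factor $\eps^{-N}$. We give a short proof of their theorem.
We group the factors into three blocks and sample Cartesian grids of rows, so
that every sampled matrix is still a Kronecker product. One grid gives a
constant-factor solution, and a single correction step, averaged over
$O(1/\eps)$ further grids, finishes the job. The analysis rests on one
second-moment bound and one algebraic identity. It covers ridge regression and
both updates of alternating least squares for Tucker decomposition. It also
lowers the leading term of the running time from $R^{1.626}/\eps$, in the best
case of the earlier bound, to $R^{\omega/2}/\eps\le R^{1.187}/\eps$.
\end{abstract}

\section{Introduction}

A Tucker decomposition represents a large tensor by a small core and one factor
matrix per mode. It is commonly fitted by alternating least squares (ALS).
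Updating the core is then a regression problem with design matrix
\[
 K=A^{(1)}\otimes\cdots\otimes A^{(N)},\qquad
 A^{(n)}\in\R^{I_n\times R_n},\qquad I_n\ge R_n .
\]
This matrix has $I=\prod_n I_n$ rows and $R=\prod_n R_n$ columns. The aim is to
solve the problem without forming $K$ or reading the whole response vector.

The main theorem of Fahrbach, Fu and Ghadiri \cite[Theorems 1.1 and 4.6]{FFG}
gives a $(1+\eps)$-approximation, with or without a ridge penalty, in time
\begin{equation}\label{eq:old}
 \tO\Bigl(\sum_{n=1}^N\bigl(\nnz(A^{(n)})+R_n^\omega N^2\eps^{-2}\bigr)
 +\min_{S\subseteq[N]}\MM\Bigl(\prod_{n\in S}R_n,\;R\eps^{-1},\;
 \prod_{n\notin S}R_n\Bigr)\Bigr).
\end{equation}
Here $\MM(a,b,c)$ is the time for an $a\times b$ by $b\times c$ matrix product,
and $2\le\omega<2.373$ is the exponent of square matrix multiplication. We prove
the following stronger statement by a simpler argument.

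\begin{theorem}\label{thm:main}
Let $b\in\R^I$, $\lambda\ge0$ and $\eps,\delta\in(0,1)$. There is a randomized
algorithm whose output $\hat x$ satisfies, with probability at least $1-\delta$,
\[
 \norm{K\hat x-b}^2+\lambda\norm{\hat x}^2\le
 (1+\eps)\min_x\bigl(\norm{Kx-b}^2+\lambda\norm{x}^2\bigr),
\]
and whose running time is
\begin{equation}\label{eq:new}
 \tO\Bigl(\sum_{n=1}^N\nnz(A^{(n)})
 +\eps^{-1}\Bigl(R^{\omega/2}+\sum_{n=1}^N R_n^\omega+N^2\Bigr)\Bigr).
\end{equation}
\end{theorem}

This implies \eqref{eq:old} for all parameter values. For every $S$, one of
$\prod_{n\in S}R_n$ and $\prod_{n\notin S}R_n$ is at least $\sqrt R$. Just reading
the inputs of the matrix product in \eqref{eq:old} therefore takes time
$R^{3/2}/\eps\ge R^{\omega/2}/\eps$. The other terms of \eqref{eq:new} are
covered by the sum in \eqref{eq:old}.

The same algorithm performs the other step of Tucker ALS. Put $R_{\ne k}=R/R_k$.

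\begin{theorem}\label{thm:tucker}
Each update in ALS for L2-regularized Tucker decomposition can be computed to
within a factor $1+\eps$ of optimal, with probability at least $1-\delta$.
The core update takes time \eqref{eq:new}. The update of $A^{(k)}$ takes time
\[
 \tO\Bigl(\sum_{n=1}^N\nnz(A^{(n)})
 +\eps^{-1}\Bigl(I_kR_{\ne k}^{\omega-1}+\sum_{n=1}^N R_n^\omega+N^2\Bigr)
 +I_k(R+R_k^2)\Bigr).
\]
\end{theorem}

This implies \cite[Theorem 1.2]{FFG}. The bounds there consist of the sum in
\eqref{eq:old}, plus $R^{2-\theta^*}/\eps$ for the core and
$I_kR_{\ne k}^{2-\theta^*}/\eps+I_kR\sum_nR_n+R_k^\omega$ for a factor, where
$R^{2-\theta^*}$ is the minimum in \eqref{eq:old} at $\eps=1$. We have just seen
that $2-\theta^*\ge3/2$, which exceeds both $\omega/2$ and $\omega-1$.

\subsection{Contributions and Techniques}

The proof in \cite{FFG} samples $\tO(R/\eps)$ independent rows of $K$. The
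sampled matrix is not a Kronecker product, and much of that proof deals with
this loss of structure. It combines a block sketch-and-solve theorem, Richardson
iteration on the sketched problem, a multiplication algorithm for sparsified
Kronecker products, and fast rectangular matrix multiplication. The factor
update further needs a reduction to constrained regression, a penalty method
and the Woodbury identity. We use none of these. The argument has three parts.

\begin{enumerate}
\item \emph{Three blocks.} Cutting the list of factors at its midpoint, measured
by columns, gives $K=K_1\otimes K_2\otimes K_3$. The middle block is a single
factor, and the outer blocks have at most $\sqrt R$ columns. Each block is narrow
enough for dense linear algebra.

\item \emph{Averaging grids.} We sample rows of each block and take all
combinations. Such a grid has $\tO(R)$ points and estimates the gradient without
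bias and with constant variance relative to the squared residual. Refining one
grid until the variance is $\eps$ would take about $R/\eps^3$ points. Averaging
$O(1/\eps)$ independent grids takes only $\tO(R/\eps)$.

\item \emph{One correction step.} From a constant-factor solution, one Newton
step with gradient and Hessian accurate to $O(\sqrt\eps)$ reaches a
$(1+\eps)$-approximation. The error is given by the identity \eqref{eq:identity},
which also handles ridge penalties and factor updates.
\end{enumerate}

We use two standard sketching results, Facts~\ref{fact:sample} and
\ref{fact:estimate}. Both concern a single unstructured matrix, and \cite{FFG}
relies on the same tools. No lemma of \cite{FFG} is assumed.

\subsection{Related Work}

\paragraph{Kronecker Regression.}
Sketching for this problem began with Diao et al.\ \cite{DSSW}. The product
formula for leverage scores was used in \cite{CPPL,DJSSW}. Solving the problem on
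a single Kronecker product of row samples costs $R\eps^{-N}$; this method is
described in \cite{FFG} and credited there to \cite{DJSSW}. From \cite{FFG} we
take two ideas: grouping factors by their numbers of columns, and inverting a
regularized Kronecker Gram matrix through the eigendecompositions of its
factors. The tensor completion algorithm of \cite{GFKJ} calls the algorithm of
\cite{FFG} as a black box. We know of no other proof of \eqref{eq:old}.

\paragraph{Sketching and Stochastic Gradients.}
The closest scheme for general matrices is due to Chenakkod et al.\ \cite{CDDR}.
It follows a constant-factor solution by preconditioned mini-batch gradient
steps with leverage score sampling; see also \cite{YCRM}. Sketched starting
points appear in \cite{RT} and sketched Hessians in \cite{PW}. Our analysis of the
starting point is the usual one \cite{DMMS}, and for a single block our
second-moment calculation is that of \cite{DKM}. The final confidence
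amplification is the metric median trick \cite{NY,HS}.

\paragraph{Product-Form Estimators.}
Estimators that use all combinations of independent samples are generalized
U-statistics; see \cite{KCJ}. Our contribution is to use averages of them, over
three blocks, as the mini-batch for Kronecker regression.

\section{Preliminaries}

\paragraph{Notation.}
We write $\norm{\cdot}$ for the Euclidean and spectral norms, $M^+$ for the
pseudoinverse, $\preceq$ for the Loewner order, $\mathbf I$ for an identity
matrix, and $\norm{y}_M=(y^\top My)^{1/2}$. An empty Kronecker product is the
$1\times1$ identity. We assume that no factor of $K$ is zero, since otherwise
$x=0$ is optimal.

\paragraph{Cost Model.}
We count arithmetic operations. The factors are given as lists of nonzero
entries, and we have random access to $b$. The notation $\tO$ hides a fixed power
of $\log(NR\max_nI_n/(\eps\delta))$. As in \cite{FFG}, multiplying $d\times d$
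matrices and diagonalizing a symmetric $d\times d$ matrix cost $\tO(d^\omega)$.

\paragraph{Leverage Scores.}
Let the columns of $U$ be an orthonormal basis for the column space of $A$. The
leverage score $\ell_i(A)$ is the squared norm of row $i$ of $U$. The scores sum
to the rank of $A$. A Kronecker product of orthonormal bases is an orthonormal
basis for the column space of the Kronecker product, so
$\ell_{(i,i')}(A\otimes A')=\ell_i(A)\,\ell_{i'}(A')$.

Given a distribution $p$ on the rows, an \emph{$m$-sample} is the diagonal matrix
\[
 D=\frac1m\sum_{t=1}^m\frac{e_{i_t}e_{i_t}^\top}{p(i_t)},
 \qquad i_1,\dots,i_m\sim p\ \text{ independently}.
\]

\begin{fact}[{\cite[Theorem 17]{W}}]\label{fact:sample}
Let $A\ne0$ have $d$ columns, let $p(i)\ge\ell_i(A)/(2d)$ for all $i$, and let
$\eta,\delta\in(0,1)$. If $m\ge300\,d\eta^{-2}\ln(2d/\delta)$, then an $m$-sample
satisfies $\norm{U^\top DU-\mathbf I}\le\eta$ with probability at least
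$1-\delta$.
\end{fact}

\begin{fact}[\cite{DMMW,CW,NN}]\label{fact:estimate}
Let $A$ have $d$ columns and let $\gamma,\delta\in(0,1)$. In time
$\tO(\gamma^{-O(1)}(\nnz(A)+d^\omega))$ one can compute numbers $\tau_i$ such that,
with probability at least $1-\delta$, we have
$\ell_i(A)\le\tau_i\le(1+\gamma)\ell_i(A)$ for all $i$.
\end{fact}

The algorithm behind Fact~\ref{fact:estimate} applies a sparse subspace embedding
$\Phi$ from \cite{NN} and estimates the row norms of $A(\Phi A)^+$ with a
Johnson--Lindenstrauss projection.

\section{Row Sampling on Grids}\label{sec:grids}

We first reduce the number of factors to three. Put
$Q=\max\{\sqrt R,R_1,\dots,R_N\}$, so that
\[
 R\le Q^2\qquad\text{and}\qquad Q^\omega\le R^{\omega/2}+\sum_nR_n^\omega .
\]

\begin{lemma}[Three blocks]\label{lem:blocks}
We can write $K=K_1\otimes K_2\otimes K_3$, where $K_j$ has $d_j\le Q$ columns.
In time $\tO(\sum_n\nnz(A^{(n)})+Q^\omega)$ we can set up distributions $p_j$ on
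the rows of $K_j$ such that, with probability at least $1-\delta$,
\begin{equation}\label{eq:over}
 p_j(i)\ge\frac{\ell_i(K_j)}{2d_j}\qquad\text{for all $i$ and $j$.}
\end{equation}
Drawing $i\sim p_j$, and computing $p_j(i)$ and row $i$ of $K_j$, takes time
$\tO(N+d_j)$.
\end{lemma}

\begin{definition}
Let $s\ge2$ be an integer. A \emph{grid of density $s$} is a matrix
$W=D_1\otimes D_2\otimes D_3$, where the $D_j$ are independent and $D_j$ is an
$sd_j$-sample from $p_j$.
\end{definition}

Let $U_j$ be an orthonormal basis for the column space of $K_j$. From now on
$U=U_1\otimes U_2\otimes U_3$, which is such a basis for $K$. Put
$s(\eta,\delta)=\lceil4800\,\eta^{-2}\ln(6R/\delta)\rceil$.

\begin{lemma}[Grid estimates]\label{lem:grid}
Assume \eqref{eq:over}, and let $W$ be a grid of density $s$.
\begin{enumerate}
\item[(a)] For every fixed $v\in\R^I$, we have $\E[U^\top Wv]=U^\top v$ and
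$\E\norm{U^\top Wv}^2\le8\norm v^2$.
\item[(b)] If $\eta,\delta\in(0,1)$ and $s\ge s(\eta,\delta)$, then
$\norm{U^\top WU-\mathbf I}\le\eta$ with probability at least $1-\delta$.
\end{enumerate}
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:grids}. The point of (a) is that each
block has second moment at most $2\mathbf I$ as an operator. Operator bounds
multiply under Kronecker products, so $v$ needs no product structure.

\section{Kronecker Regression}\label{sec:regression}

We treat the slightly more general objective
\begin{equation}\label{eq:objective}
 f(x)=\norm{KCx-b}^2+\lambda\norm x^2 ,
\end{equation}
where $C$ is any matrix with $R$ rows. Theorem~\ref{thm:main} is the case
$C=\mathbf I$. The proofs for this section are in Appendix~\ref{app:regression}.

\subsection{Kronecker-Matrix Multiplication}

Computations on a grid reduce to dense matrix products, one block at a time.

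\begin{lemma}[Cost of a grid]\label{lem:cost}
Let $W$ be a grid of density $s$ and let $H=K^\top WK$. After
$\tO(s(Q^\omega+N^2))$ operations, which include drawing $W$, each of the maps
\[
 z\mapsto Hz,\qquad z\mapsto(H+\lambda\mathbf I)^+z\quad(\lambda\ge0),\qquad
 (b,z)\mapsto K^\top W(b-Kz)\quad(\text{if }s=\tO(1))
\]
can be evaluated on $m$ inputs in time $\tO(Q^\omega+mRQ^{\omega-2})$. For $m=1$
this is $\tO(Q^\omega)$.
\end{lemma}

\subsection{Main Algorithm}

Algorithm~\ref{alg:main} uses one fine grid $W$ for the Gram matrix. This grid
never touches $b$, so its cost is linear in its density. All other grids have
logarithmic density.

\begin{algorithm}[ht]
\caption{\texttt{GridRegression}}\label{alg:main}
\textbf{Input:} the factors of $K$, and $C$, $b$, $\lambda$, $\eps$, $\delta$
\begin{algorithmic}[1]
\State Set $\eta\gets\sqrt\eps/600$, \ $T\gets\lceil96/\eta^2\rceil$, \
  $L\gets\lceil8\ln(3/\delta)\rceil$
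\State Apply Lemma~\ref{lem:blocks} with failure probability $\delta/3$
\State Draw a grid $W$ of density $s(\eta,\delta/3)$; let $H=K^\top WK$ and
  $M=C^\top HC+\lambda\mathbf I$
\For{$l=1$ to $L$}
  \State Draw independent grids $W_0,\dots,W_T$ of density $s(1/2,1/12)$
  \State $z\gets(K^\top W_0K)^+K^\top W_0b$ \Comment{starting point}
  \State $g\gets\frac1T\sum_{t=1}^TK^\top W_t(b-Kz)$ \Comment{average}
  \State $x_l\gets M^+C^\top(Hz+g)$ \Comment{correction}
\EndFor
\State For each $l$, find the least $\rho_l$ such that
  $\norm{x_{l'}-x_l}_M\le\rho_l$ for more than $L/2$ indices $l'$
\State \Return an $x_l$ with the smallest $\rho_l$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:correct}
With probability at least $1-\delta$, Algorithm~\ref{alg:main} returns $\hat x$
with $f(\hat x)\le(1+\eps)\min_xf(x)$.
\end{theorem}

The correction solves the normal equations of \eqref{eq:objective} with
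$K^\top K$ replaced by $H$ and $K^\top b$ replaced by $Hz+g$. When $C=\mathbf I$
and $\lambda=0$, it is the Newton step $z+H^+g$. Because $z$ is already a
constant-factor solution, both sampling errors are small compared with the
optimal residual, even when that residual is zero. The loop over $l$ serves only
to raise the success probability.

\section{Applications to Tucker Decomposition}\label{sec:tucker}

For a data tensor $\mathcal X\in\R^{I_1\times\cdots\times I_N}$ and a core
$\mathcal G\in\R^{R_1\times\cdots\times R_N}$, the regularized Tucker loss is
\[
 \norm{\mathcal X-\mathcal G\times_1A^{(1)}\cdots\times_NA^{(N)}}_F^2
 +\lambda\Bigl(\norm{\mathcal G}_F^2+\sum_n\norm{A^{(n)}}_F^2\Bigr).
\]
Each ALS step minimizes it over the core or over one factor.

\paragraph{Core Tensor Update.}
This is Theorem~\ref{thm:main} with $b=\mathrm{vec}(\mathcal X)$.

\paragraph{Factor Matrix Update.}
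Let $G_{(k)}$ and $X_{(k)}$ be the mode-$k$ unfoldings of $\mathcal G$ and
$\mathcal X$. The update of $A^{(k)}$ separates into $I_k$ problems, one per row.
Each has the form \eqref{eq:objective}, with $\bigotimes_{n\ne k}A^{(n)}$ in place
of $K$, with $C=G_{(k)}^\top$, and with $b$ a row of $X_{(k)}$. So
Algorithm~\ref{alg:main} applies unchanged, and $M$ is only $R_k\times R_k$.
Appendix~\ref{app:tucker} adds up the costs.

\appendix

\section{Analysis for Section~\ref{sec:grids}}\label{app:grids}

\begin{proof}[Proof of Lemma~\ref{lem:blocks}]
Let $h\ge1$ be the first index with $R_1\cdots R_h\ge\sqrt R$. Take
\[
 K_1=\bigotimes_{n<h}A^{(n)},\qquad K_2=A^{(h)},\qquad
 K_3=\bigotimes_{n>h}A^{(n)} .
\]
Then $d_1,d_3\le\sqrt R$ and $d_2=R_h$.

For a factor with one column, compute the leverage scores exactly; they are the
normalized squared entries. At most $\log_2R$ factors have more columns. To each
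of these apply Fact~\ref{fact:estimate} with $\gamma=1/(2\log_2(2R))$ and failure
probability $\delta/N$. The normalized estimates satisfy
$\tau_i/\sum_{i'}\tau_{i'}\ge\ell_i(A^{(n)})/((1+\gamma)R_n)$. Let $p_j$ be the
product of these distributions over the factors of $K_j$. Since leverage scores
multiply and $(1+\gamma)^{\log_2R}\le e^{1/2}<2$, we get \eqref{eq:over}.

To sample, draw one row of each factor by binary search in a table of partial
sums. To form the row of $K_j$, first multiply the scalars from the one-column
factors. Then take at most $\log_2R$ Kronecker products of vectors, each of cost
$O(d_j)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:grid}]
(a) Fix $j$. Put $\Pi_j=U_jU_j^\top$ and $m=sd_j$, and let
$Y=e_ie_i^\top/p_j(i)$ with $i\sim p_j$. By \eqref{eq:over}, every nonzero row of
$U_j$ has positive probability. Hence
\[
 \E[U_j^\top Y]=U_j^\top,\qquad
 \E[Y\Pi_jY]=\sum_{i:\,p_j(i)>0}\frac{\ell_i(K_j)}{p_j(i)}\,e_ie_i^\top
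 \preceq2d_j\mathbf I .
\]
The matrix $D_j$ is the mean of $m$ independent copies of $Y$. So
$\E[U_j^\top D_j]=U_j^\top$ and
\[
 0\preceq\E[D_j\Pi_jD_j]=\Bigl(1-\frac1m\Bigr)\Pi_j+\frac1m\,\E[Y\Pi_jY]
 \preceq\Bigl(1+\frac2s\Bigr)\mathbf I\preceq2\mathbf I .
\]
The three blocks are independent, so
\[
 \E[U^\top W]=\bigotimes_j\E[U_j^\top D_j]=U^\top,\qquad
 \E[WUU^\top W]=\bigotimes_j\E[D_j\Pi_jD_j]\preceq8\mathbf I .
\]

(b) Apply Fact~\ref{fact:sample} to each block with error $\eta/4$ and failure
probability $\delta/3$. The eigenvalues of
$U^\top WU=\bigotimes_jU_j^\top D_jU_j$ then lie in
$[(1-\eta/4)^3,(1+\eta/4)^3]\subseteq[1-\eta,1+\eta]$.
\end{proof}

\section{Analysis for Section~\ref{sec:regression}}\label{app:regression}

\subsection{Kronecker-Matrix Multiplication}

\begin{proof}[Proof of Lemma~\ref{lem:cost}]
Write $D_j=S_j^\top S_j$, where $S_j$ has the $sd_j$ rows
$e_{i_t}^\top/\sqrt{sd_jp_j(i_t)}$, and put $S=\bigotimes_jS_j$. By
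Lemma~\ref{lem:blocks}, forming the matrices $S_jK_j$ costs $\tO(sQ(N+Q))$, and
$NQ\le N^2+Q^2$. Each Gram matrix $(S_jK_j)^\top S_jK_j$ is a sum of $s$ products
of $d_j\times d_j$ matrices. Computing it and its eigendecomposition
$V_j\Lambda_jV_j^\top$ costs $\tO(sQ^\omega)$. With $V=\bigotimes_jV_j$ and
$\Lambda=\bigotimes_j\Lambda_j$, we have
\[
 H=V\Lambda V^\top,\qquad
 (H+\lambda\mathbf I)^+=V(\Lambda+\lambda\mathbf I)^+V^\top,\qquad
 K^\top W(b-Kz)=(SK)^\top(Sb-SKz).
\]
Here $SK=\bigotimes_jS_jK_j$, and $Sb$ consists of $s^3R$ rescaled entries of $b$.

It remains to apply $B_1\otimes B_2\otimes B_3$ to $m$ vectors, where $B_j$ is
$\tO(d_j)\times\tO(d_j)$. View the vectors as three-way arrays and apply one $B_j$
at a time. Each step multiplies $B_j$ by a matrix with $\tO(mR/d_j)$ columns.
This splits into $\tO(1+mR/d_j^2)$ products of $d_j\times d_j$ matrices, and so
costs $\tO(d_j^\omega+mRd_j^{\omega-2})$. Finally, use $d_j\le Q$ and $R\le Q^2$.
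\end{proof}

\subsection{Main Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:correct}]
Let $x^*$ minimize $f$, and put $F=\sqrt{f(x^*)}$ and
$\norm y_*^2=\norm{KCy}^2+\lambda\norm y^2$. Optimality gives
\begin{equation}\label{eq:opt}
 \lambda x^*=C^\top K^\top(b-KCx^*),\qquad f(x)=F^2+\norm{x-x^*}_*^2 .
\end{equation}
With probability at least $1-2\delta/3$, both \eqref{eq:over} and
$\norm{U^\top WU-\mathbf I}\le\eta$ hold. Fix such an outcome. Then
$\norm y_M^2\ge(1-\eta)\norm y_*^2$, and in particular
$\norm{KCy}\le\norm y_*\le2\norm y_M$. Consider one pass through the loop, and let
$r=b-Kz$.

\medskip\noindent\emph{The starting point.}
Let $v=b-UU^\top b$. Then $\norm v\le\norm{b-KCx^*}\le F$. By
Lemma~\ref{lem:grid} and Markov's inequality, each of
\[
 U^\top W_0U\succeq\tfrac12\mathbf I,\qquad\norm{U^\top W_0v}\le10F
\]
fails with probability at most $1/12$. Suppose both hold, and write $r=v+Ua$. The
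normal equations for $z$ say that $U^\top W_0r=0$, that is,
$U^\top W_0Ua=-U^\top W_0v$. Hence $\norm a\le20F$ and $\norm r\le21F$.

\medskip\noindent\emph{The average.}
Let $\bar W=\frac1T\sum_{t=1}^TW_t$, so that $g=K^\top\bar Wr$. Condition on $W_0$.
By Lemma~\ref{lem:grid}(a), the vectors $U^\top(W_t-\mathbf I)r$ are independent,
with mean zero and second moment at most $8\norm r^2$. Their mean has second
moment at most $8\norm r^2/T\le\eta^2\norm r^2/12$. So, except with probability
$1/12$,
\[
 \norm{U^\top(\bar W-\mathbf I)r}\le\eta\norm r .
\]

\medskip\noindent\emph{The correction.}
The vector $C^\top(Hz+g)$ lies in the range of $M$. Indeed, $M$ is invertible if
$\lambda>0$. If $\lambda=0$, then $\ker M=\ker KC$, so $M$ has the same range as
$C^\top K^\top$. Therefore $Mx_l=C^\top K^\top(WKz+\bar Wr)$.

Put $y=x_l-x^*$ and $u=K(z-Cx^*)$. Then $r+u=b-KCx^*$, so $\norm u\le22F$. By
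\eqref{eq:opt}, $Mx^*=C^\top K^\top(WKCx^*+r+u)$. Subtracting gives
\begin{equation}\label{eq:identity}
 My=C^\top K^\top\bigl[(W-\mathbf I)u+(\bar W-\mathbf I)r\bigr].
\end{equation}
Take the inner product with $y$. Both $KCy$ and $u$ lie in the column space of
$U$, so
\[
 \norm y_M^2\le\norm{KCy}\,\bigl(\eta\norm u+\eta\norm r\bigr)
 \le2\norm y_M\cdot43\eta F .
\]
Thus, with probability at least $3/4$, we have
$\norm{x_l-x^*}_M\le\rho:=86\eta F$. Call such an $x_l$ \emph{good}.

\medskip\noindent\emph{The selection.}
The $L$ passes are independent. By Hoeffding's inequality, more than half of the
$x_l$ are good, except with probability $e^{-L/8}\le\delta/3$. In that case every
good $x_l$ has $\rho_l\le2\rho$. So the output $\hat x$ is within $2\rho$ of more
than half of the points, and one of those is good. Hence
\[
 \norm{\hat x-x^*}_*\le2\norm{\hat x-x^*}_M\le6\rho\le\sqrt\eps\,F ,
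\]
and \eqref{eq:opt} gives $f(\hat x)\le(1+\eps)F^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~\ref{alg:main} with $C=\mathbf I$, so that $M=H+\lambda\mathbf I$.
It draws one grid of density $\tO(1/\eps)$ and $\tO(1/\eps)$ grids of density
$\tO(1)$. It evaluates the maps of Lemma~\ref{lem:cost} $\tO(1/\eps)$ times,
including the $L^2$ distance computations. By Lemmas~\ref{lem:blocks} and
\ref{lem:cost}, the total time is
$\tO(\sum_n\nnz(A^{(n)})+(Q^\omega+N^2)/\eps)$, which is within \eqref{eq:new}.
Theorem~\ref{thm:correct} gives the approximation guarantee.
\end{proof}

\section{Analysis for Section~\ref{sec:tucker}}\label{app:tucker}

\begin{proof}[Proof of Theorem~\ref{thm:tucker}]
The core update is Theorem~\ref{thm:main}. For the factor update, run
Algorithm~\ref{alg:main} on the $I_k$ row problems with failure probability
$\delta/I_k$, using the same distributions and grids for all of them. By
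Theorem~\ref{thm:correct} and a union bound, all rows are
$(1+\eps)$-approximately optimal with probability at least $1-\delta$. Summing
over the rows gives the same guarantee for the update.

Let $Q_k$ be the value of $Q$ for $\bigotimes_{n\ne k}A^{(n)}$. Every map in
Lemma~\ref{lem:cost} is applied to a batch of at most $I_k$ vectors. This includes
the product $HC$, because $C$ has $R_k\le I_k$ columns. These steps and
Lemma~\ref{lem:blocks} together cost
\[
 \tO\Bigl(\sum_n\nnz(A^{(n)})
 +\eps^{-1}\bigl(Q_k^\omega+N^2+I_kR_{\ne k}Q_k^{\omega-2}\bigr)\Bigr).
\]
This is within the stated bound, since $Q_k\le R_{\ne k}$ and
$Q_k^\omega\le R_{\ne k}^{\omega-1}+\sum_nR_n^\omega$. Forming $M$ from $HC$ costs
$O(RR_k)\le O(I_kR)$, and computing $M^+$ costs $\tO(R_k^\omega)$. Finally, each
row needs $\tO(1)$ products of $C^\top$, $M$ or $M^+$ with a vector, which cost
$\tO(I_k(R+R_k^2))$ in total.
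\end{proof}

\end{document}
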